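\documentclass[11pt]{article}
\usepackage{amsmath,amsfonts,amsthm,amssymb}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem*{thm1}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{prop1}{Proposition}
\theoremstyle{definition}
\newtheorem{exap}[thm]{Example}
\newtheorem{quest}{Question}
\numberwithin{equation}{section}

\newcommand\vol{{\rm vol}}
\newcommand\hl{h^1_x}
\newcommand\cO{\mathcal O}
\newcommand\cI{\mathcal I}
\newcommand\cJ{\mathcal J}
\newcommand\cL{\mathcal L}
\newcommand\cQ{\mathcal Q}
\newcommand\cT{\mathcal T}

\title{A short proof of the continuity of local volumes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle
\tableofcontents

\section*{Introduction}
\addcontentsline{toc}{section}{Introduction}

This paper gives a short proof, the same in all characteristics, of Fulger's theorem that the local volume is a continuous function of the relative numerical class of a divisor.

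Let $x$ be a closed point of a normal variety $X$ of dimension $n\geq2$ over an algebraically closed field, and let $\pi:X'\to X$ be proper and birational. To a Cartier divisor $D$ on $X'$, Fulger (\cite{F}) attaches the numbers
$$\hl(D)=\dim H^1_{\{x\}}(X,\pi_*\cO_{X'}(D)),\qquad
\vol_x(D)=\limsup_{m\to\infty}\frac{\hl(mD)}{m^n/n!}.$$
He uses them to carry Wahl's invariant of surface singularities (\cite{W}) to higher dimension. The main result of the theory is \cite[Thm.1.19, Rem.1.20--1.23]{F}:

\begin{thm1}[Fulger] The local volume $\vol_x$ is finite and invariant under numerical equivalence over $X$. It extends uniquely to a continuous function on $N^1(X'/X)_{\mathbb R}$ that is homogeneous of degree $n$.\end{thm1}

\noindent Here $X'$ need not be normal and $\pi$ need not be projective. We prove the theorem in this generality, together with the Lipschitz estimate of \cite[Prop.1.18]{F}.

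The only earlier proof we know is Fulger's. It obtains finiteness on a projective completion, from the asymptotic cohomology of \cite{K}. It then passes to a resolution, and estimates the change of $\vol_x$ separately for effective divisors that lie over $x$ and for those with no component over $x$. The second case is reduced to the first through an auxiliary anti-effective, relatively ample divisor. In positive characteristic the resolution is replaced by an alteration. This calls for a formula for finite covers, which relies on the $\limsup$ being a limit, and so on Okounkov bodies and Izumi's theorem.

We replace these steps by one observation. Over an affine base, each torsion free sheaf of rank one on $X'$ embeds in every other. The amount by which $\hl$ can drop along such an embedding is controlled by \emph{the part of the cokernel that is supported on the fiber over $x$}. That fiber is complete and has dimension less than $n$. Embedding both $\cO_{X'}(D)$ and $\cO_{X'}(-D)$ in $\cO_{X'}$ therefore gives an estimate that holds before any limit is taken:

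\begin{prop1} Given Cartier divisors $D_1,\ldots,D_r$ on $X'$, there is a constant $C$ such that for all $a,b\in\mathbb Z^r$,
$$\Big|\hl\Big(\sum a_iD_i\Big)-\hl\Big(\sum b_iD_i\Big)\Big|\leq C\,(1+|a|+|b|)^{n-1}\,|a-b|.$$\end{prop1}

\noindent Rescaling this inequality gives finiteness, homogeneity, the extension to real coefficients and continuity, all at once. Ample divisors are needed only for numerical invariance.

Several ingredients are borrowed. The exact sequence behind Lemma \ref{key} occurs in the proof of \cite[Lem.1.6]{F}, where the error is bounded by all sections of the cokernel on a completion. Two special cases of our lemma are \cite[Lem.1.14(ii), Lem.1.15(i)]{F}. Corollary \ref{bir} and the passage from ample to nef divisors in Proposition \ref{nef} follow \cite[Cor.1.8, Lem.1.16]{F}. Varying one coordinate at a time is the method of \cite[Ch.2.2.C]{L} and \cite{K}, and rounding down is used for global volumes in \cite{FKL} and \cite[Sec.3]{BGJKM}. No result of these works is assumed.

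After the conventions, section one proves the comparison of rank one sheaves, then continuity, and last numerical invariance and the theorem. Section two records a question that the method does not settle.

\section*{Notation and conventions}
\addcontentsline{toc}{section}{Notation and conventions}

Varieties are integral and separated, and divisors are Cartier. We keep $X$, $x$, $n$ and $\pi$ as above and put $F=\pi^{-1}(x)$. This is a complete scheme of dimension at most $n-1$. For $a\in\mathbb R^r$ we set $|a|=\sum|a_i|$, and $\lfloor a\rfloor$ is the coordinatewise round-down. The standard basis is $e_1,\ldots,e_r$. When divisors $D_1,\ldots,D_r$ are fixed and $a\in\mathbb Z^r$, we write $D_a=\sum a_iD_i$. Constants implied by $O(\cdot)$ do not depend on $a$.

\paragraph{Sheaves and cohomology with supports.} A \emph{fractional ideal} on a variety is a non-zero coherent subsheaf of the sheaf of rational functions. Every invertible sheaf is isomorphic to one, and a non-zero map of fractional ideals is injective. For a fractional ideal $\cI$ on $X'$, put
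$$\hl(\cI)=\dim H^1_{\{x\}}(X,\pi_*\cI)\in[0,\infty].$$
By excision, this is unchanged when $X$ is replaced by a neighborhood of $x$. Since $X$ is normal and $n\geq2$, we have $\pi_*\cO_{X'}=\cO_X$ and ${\rm depth}\,\cO_{X,x}\geq2$. Hence $\hl(\cO_{X'})=0$.

\paragraph{Numerical classes.} $N^1(X'/X)$ is the group of divisors on $X'$ modulo those of degree zero on all curves contracted by $\pi$. It is free of finite rank (\cite[Ch.IV, \S4]{Kl}), and $N^1(X'/X)_{\mathbb R}=N^1(X'/X)\otimes\mathbb R$.

\paragraph{Standard facts.} We use the following, the last three only in Proposition \ref{nef}.
\begin{enumerate}
\item[(a)] A coherent sheaf on a Noetherian scheme has a finite filtration whose quotients are ideal sheaves on integral closed subschemes contained in its support (\cite[Tag 01YF]{St}).
\item[(b)] If $X$ is affine, there is a proper birational morphism $Y\to X'$ with $Y$ normal and projective over $X$ (Chow's lemma, \cite[II.5.6.1]{EGA}, followed by normalization).
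\item[(c)] On a projective scheme, the sum of a nef class and an ample class is ample (\cite{Kl}).
\item[(d)] If a divisor on $X'$ is ample on $F$, then some positive multiple of it is globally generated over an affine neighborhood of $x$ (\cite[III.4.7.1]{EGA}).
\end{enumerate}

\section{Local volumes}

In the first subsection we compare the values of $\hl$ on the twists of two fractional ideals. In the second we deduce continuity on the span of finitely many divisors. In the third we descend to numerical classes. Throughout, $D_1,\ldots,D_r$ are arbitrary divisors on $X'$.

\subsection{Comparing fractional ideals}

We start with a way of adding up estimates along a lattice path.

\begin{lem}\label{path} Let $d\geq1$, and let $\varphi:\mathbb Z^r\to[0,\infty]$ satisfy $\varphi(0)<\infty$ and
$$\varphi(a\pm e_i)\leq\varphi(a)+C(1+|a|)^{d-1}$$
for all $a$, all $i$ and both signs. Then $\varphi$ is finite, and
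$$|\varphi(a)-\varphi(b)|\leq C(1+|a|+|b|)^{d-1}|a-b|.$$\end{lem}
\begin{proof} Join $a$ to $b$ by $|a-b|$ unit steps. Each point $c$ on the way has $|c|\leq|a|+|b|$, so $\varphi(b)\leq\varphi(a)+C(1+|a|+|b|)^{d-1}|a-b|$. Taking $a=0$ shows finiteness, and exchanging $a$ and $b$ gives the other inequality.\end{proof}

The next bound is well known (compare \cite[Ex.1.2.33]{L} and \cite[Sec.3]{BGJKM}). We include a proof because $F$ need not be projective.

\begin{lem}\label{growth} If $\cT$ is a coherent sheaf on $X'$ whose support lies in $F$ and has dimension at most $d$, then $h^0(\cT(D_a))=O((1+|a|)^d)$.\end{lem}
\begin{proof} We use induction on $d$, the case $d=0$ being clear. By (a) and the left exactness of $H^0$, we may assume that $\cT=\cO_Z$ for a closed subvariety $Z\subseteq F$. Realize $\cL=\cO_{X'}(\pm D_i)|_Z$ as a fractional ideal on $Z$, and put $\cL'=\cL\cap\cO_Z$. Since $\cL'\subseteq\cO_Z$,
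$$h^0(\cL(D_a))\leq h^0(\cO_Z(D_a))+h^0((\cL/\cL')(D_a)).$$
The sheaf $\cL/\cL'$ vanishes at the generic point of $Z$, so the last term is $O((1+|a|)^{d-1})$ by induction. As $Z$ is complete, $h^0(\cO_Z)=1$. Now apply Lemma \ref{path} to $\varphi(a)=h^0(\cO_Z(D_a))$, with $b=0$.\end{proof}

The following lemma carries the main idea.

\begin{lem}\label{key} Let $\cI\to\cJ$ be a non-zero map of fractional ideals on $X'$, with cokernel $\cQ$. Let $\cT\subseteq\cQ$ be the coherent subsheaf of sections supported on $F$. Then for every divisor $D$ on $X'$,
$$\hl(\cI(D))\leq\hl(\cJ(D))+h^0(\cT(D)).$$\end{lem}
\begin{proof} Twisting and pushing forward gives an exact sequence
$$0\to\pi_*(\cI(D))\to\pi_*(\cJ(D))\to\mathcal C\to0$$
with $\mathcal C\subseteq\pi_*(\cQ(D))$, and hence an exact sequence
$$H^0_{\{x\}}(X,\mathcal C)\to H^1_{\{x\}}(X,\pi_*(\cI(D)))\to H^1_{\{x\}}(X,\pi_*(\cJ(D))).$$
Its first term is contained in
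$$H^0_{\{x\}}(X,\pi_*(\cQ(D)))=H^0_F(X',\cQ(D))=H^0(X',\cT(D)),$$
where the last equality holds because $\cO_{X'}(D)$ is locally trivial.\end{proof}

\begin{prop}[Comparison]\label{comp} For any two fractional ideals $\cI$ and $\cJ$ on $X'$,
$$\hl(\cI(D_a))\leq\hl(\cJ(D_a))+O((1+|a|)^{n-1}).$$\end{prop}
\begin{proof} We may assume that $X$ is affine. The quasi-coherent sheaf $\pi_*\mathcal Hom(\cI,\cJ)$ is non-zero, because $\pi$ is an isomorphism over a dense open set. It therefore has a non-zero global section, that is, there is a non-zero map $\cI\to\cJ$. Apply Lemma \ref{key} to this map. The resulting sheaf $\cT$ does not depend on $a$, and Lemma \ref{growth} applies to it with $d=n-1$.\end{proof}

\begin{cor}[Birational invariance]\label{bir} If $f:Y\to X'$ is proper and birational, then $\vol_x(f^*D)=\vol_x(D)$ for every divisor $D$ on $X'$.\end{cor}
\begin{proof} The projection formula gives $\hl(mf^*D)=\hl((f_*\cO_Y)(mD))$. By Proposition \ref{comp} for $f_*\cO_Y$ and $\cO_{X'}$, taken in both orders, this equals $\hl(mD)+O(m^{n-1})$.\end{proof}

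\begin{exap}[Blow-up of the plane] Let $\pi$ be the blow-up of the origin of $\mathbb A^2$, with exceptional curve $E$. For the inclusion $\cO_{X'}(-E)\to\cO_{X'}$ we have $\cT=\cQ=\cO_E$, and Lemma \ref{key} reads
$$\hl(-(m+1)E)\leq\hl(-mE)+m+1\qquad(m\geq0).$$
This is an equality, since $\hl(-mE)=m(m+1)/2$. In the other direction, a linear form gives a map $\cO_{X'}\to\cO_{X'}(-E)$. Its cokernel is a line bundle on the strict transform of a line. Thus $h^0(\cQ)$ is infinite, but $\cT=0$, and we get $\hl(D)\leq\hl(D-E)$.\end{exap}

\subsection{Finiteness, homogeneity and continuity}

We now define the volume of a real combination of the $D_i$ directly. Letting $t$ run over the positive \emph{real} numbers, set
\begin{equation}\label{defv}
v(a)=\limsup_{t\to\infty}\frac{\hl(D_{\lfloor ta\rfloor})}{t^n/n!}\qquad(a\in\mathbb R^r).
\end{equation}

\begin{prop}[Continuity]\label{cont} There is a constant $C$ for which the following hold.
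\begin{enumerate}
\item[(i)] For $a,b\in\mathbb Z^r$, the number $\hl(D_a)$ is finite and
$$|\hl(D_a)-\hl(D_b)|\leq C(1+|a|+|b|)^{n-1}|a-b|.$$
\item[(ii)] For $a,b\in\mathbb R^r$, the number $v(a)$ is finite and
$$|v(a)-v(b)|\leq n!\,C(|a|+|b|)^{n-1}|a-b|.$$
\item[(iii)] $v(sa)=s^nv(a)$ for $a\in\mathbb R^r$ and real $s\geq0$.
\item[(iv)] $v(a)=\vol_x(D_a)$ for $a\in\mathbb Z^r$.
\end{enumerate}\end{prop}
\begin{proof} Apply Proposition \ref{comp} to the $2r$ pairs $\cI=\cO_{X'}(\pm D_i)$, $\cJ=\cO_{X'}$. Since $\hl(\cO_{X'})=0$, the function $\varphi(a)=\hl(D_a)$ satisfies the hypotheses of Lemma \ref{path} with $d=n$. This proves (i).

For (ii), apply (i) to $\lfloor ta\rfloor$ and $\lfloor tb\rfloor$, divide by $t^n/n!$, and use that $\lfloor ta\rfloor/t\to a$ and $\lfloor tb\rfloor/t\to b$. The case $b=0$ shows that $v(a)$ is finite, and the general case then gives the estimate.

Part (iii) is the substitution $t\mapsto st$ in \eqref{defv}, together with $v(0)=0$.

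If $a$ is integral, then $\big|\lfloor ta\rfloor-\lfloor t\rfloor a\big|\leq|a|$. By (i), $\hl(D_{\lfloor ta\rfloor})$ and $\hl(\lfloor t\rfloor D_a)$ differ by at most a constant times $t^{n-1}$ for $t\geq1$. Since $\lfloor t\rfloor/t\to1$, this proves (iv).\end{proof}

\subsection{Numerical invariance}

It remains to see that $\vol_x$ depends only on numerical classes. In fact only the curves in $F$ matter.

\begin{prop}[Monotonicity]\label{nef} Let $D$ and $N$ be divisors on $X'$ with $N|_F$ nef. Then $\vol_x(D)\leq\vol_x(D+N)$. Equality holds if $N|_F$ is numerically trivial.\end{prop}
\begin{proof} Nefness is preserved by pullback. By (b) and Corollary \ref{bir}, we may therefore assume that $X$ is affine and that $X'$ is normal and projective over $X$.

First let $A$ be a globally generated divisor. Choose a section $\sigma:\cO_{X'}\to\cO_{X'}(A)$ whose zero locus $B$ contains no irreducible component of $F$. Then $B\cap F$ has codimension at least two in $X'$. We claim that $\cT=0$ in Lemma \ref{key} for this map. Indeed, let $w$ be a local section of $\cO_{X'}(A)$ whose class in the cokernel is supported on $F$. The rational function $w/\sigma$ is regular away from $F$ and also away from $B$. By normality it is regular, so the class of $w$ is zero. Hence $\hl(G)\leq\hl(G+A)$ for every divisor $G$. Iterating gives $\hl(mG)\leq\hl(mG+mA)$, and so
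\begin{equation}\label{gg}\vol_x(G)\leq\vol_x(G+A).\end{equation}

Now let $H$ be a $\pi$-ample divisor, and let $v$ be the function \eqref{defv} for the triple $(D,N,H)$. It is not affected by shrinking $X$ around $x$. Fix an integer $p\geq1$. By (c) and (d), after such a shrinking, $A=q(pN+H)$ is globally generated for some $q\geq1$. For $G=pqD$, the inequality \eqref{gg} says that $v(pq,0,0)\leq v(pq,pq,q)$. By homogeneity,
$$v(1,0,0)\leq v(1,1,1/p).$$
Since $v$ is continuous, letting $p\to\infty$ gives $\vol_x(D)\leq\vol_x(D+N)$. If $N|_F$ is numerically trivial, the same applies to the pair $D+N$, $-N$.\end{proof}

We can now assemble the theorem.

\begin{thm}\label{main} Let $X$ be a normal variety of dimension $n\geq2$ over an algebraically closed field of any characteristic, $x\in X$ a closed point, and $\pi:X'\to X$ a proper birational morphism of varieties. There is a unique continuous function
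$$\vol_x:N^1(X'/X)_{\mathbb R}\to\mathbb R_{\geq0}$$
that takes the value $\vol_x(D)$ on the class of each Cartier divisor $D$ and satisfies $\vol_x(s\xi)=s^n\vol_x(\xi)$ for all real $s\geq0$. For every norm $\|\cdot\|$ there is a constant $C'$ such that
$$|\vol_x(\xi)-\vol_x(\eta)|\leq C'\max(\|\xi\|,\|\eta\|)^{n-1}\|\xi-\eta\|.$$\end{thm}
\begin{proof} Choose $D_1,\ldots,D_r$ whose classes form a $\mathbb Z$-basis of $N^1(X'/X)$. This identifies $N^1(X'/X)_{\mathbb R}$ with $\mathbb R^r$, and we take the function $v$ of \eqref{defv}. By Proposition \ref{cont} and the equivalence of norms, it is finite and homogeneous and satisfies the estimate. Any divisor $D$ is numerically equivalent over $X$ to some $D_a$, and then
$$\vol_x(D)=\vol_x(D_a)=v(a)$$
by Propositions \ref{nef} and \ref{cont}(iv). Uniqueness holds because homogeneity determines the function on the rational classes, which are dense.\end{proof}

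\section{A question}

Fulger also shows that the $\limsup$ defining $\vol_x(D)$ is a limit, and proves a Fujita approximation result (\cite[Sec.1.2]{F}). These statements are separate from Theorem \ref{main}, and we have neither used nor reproved them. The estimate of Proposition \ref{cont}(i) cannot by itself force a limit, since the function $m\mapsto|m|^n\big(2+\sin\log(1+|m|)\big)$ satisfies an estimate of the same form.

\begin{quest} Can Lemma \ref{key}, combined with the multiplication of sections, show that $\hl(mD)/m^n$ converges without the use of convex bodies?\end{quest}

\end{document}
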